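\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ole}{\preceq}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\large The rate in Hilbert's lemniscate theorem\\
for an arbitrary regular compact set}\\[3ex]
{\bf Abstract}
\end{center}

We show that lemniscates of degree $n$ approximate a regular compact set
$K\subset\C$ at a rate $\ve_n$, where $n\ve_n$ is nondecreasing, if and only
if $K$ is approximated at this rate by sets whose components have rational
harmonic measures with a common denominator at most $n$. In particular, for
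every finite system of continua and large $n$ the error is at most $C/n$, with
an absolute constant $C$. Replacing one given set with denominator $n$ by a
lemniscate takes degree $O(n\log^*n)$, and this order is sharp.

\section{Introduction and main results}

A compact set $K\subset\C$ will be called {\it regular} if
$\Omega:=\overline{\C}\setminus K$ is connected and has a Green function
$g=g_K$ with pole at $\infty$ whose extension by zero is continuous on $\C$.
Put $U_s:=\{z:g(z)<s\}$. For each $s>0$, Hilbert's lemniscate theorem
\cite[p.~159]{ran} provides a polynomial $p$ with
\begin{equation}\label{hil}
|p(z)|>\|p\|_K:=\max_K|p|,\qquad z\in\C\setminus U_s.
\end{equation}
As in \cite{and18}, $s_n(K)$ stands for the infimum of those $s$ for which
(\ref{hil}) is possible with $\deg p\le n$. Regularity is the natural
assumption here, since $s_n(K)\to0$ makes $g$ a uniform limit of Green
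functions of lemniscates.

By a {\it system of continua} we mean a finite union of disjoint nondegenerate
continua with connected complement. For such sets, the bound
$s_n(K)=O(\log n/n)$ goes back to Siciak \cite{sic}. Andrievskii
\cite[Theorem 1]{and18}, building on \cite{andnaz}, improved it to
\begin{equation}\label{old}
s_n(K)=O\big((\log\log n)^2/n\big),
\end{equation}
and obtained $O(1/n)$ when all components are quasidisks. There are quasidisks
with $\inf_n ns_n(K)>0$, see \cite[Theorem 3]{and00}. For sets with infinitely
many components, upper bounds follow from the estimates for Fekete and Lagrange
polynomials in \cite{linyou,bks}. The related rate for Julia sets is compared
with Widom factors in \cite{bay}.

Our aim is to find what governs $s_n(K)$ for an arbitrary regular $K$. Call a
system of continua $E$ {\it $m$-rational} if the equilibrium measure $\mu_E$
of each of its components is a multiple of $1/m$. Equivalently,
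$mg_E=\log|\Phi|$ in $\C\setminus E$ for a single-valued analytic function
$\Phi$. This condition is familiar from the work of Widom \cite{wid} and, on
the real line, from the method of polynomial inverse images \cite{tot}. Define
$$
r_n(K):=\inf\{s>0:\ K\subset E\subset U_s
\text{ for some $m$-rational $E$ with }m\le n\}.
$$
A lemniscate $\{|p|\le1\}$ of degree $m$ is $m$-rational, so
$r_n(K)\le s_n(K)$. Rationality, however, says nothing about the shape of the
components. For instance, $r_n(K)=0$ if $K$ is connected, and $r_n(K)$ is a
conformal invariant of $(\Omega,\infty)$. Nevertheless, it is the only
obstruction.

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that for every regular compact set $K$,
\begin{equation}\label{main}
r_n(K)\le s_n(K)\le\frac Cn\Big(1+\max_{m\le n}mr_m(K)\Big),\qquad n\in\N,
\end{equation}
\begin{equation}\label{limsup}
\limsup_{n\to\infty}ns_n(K)\le C\Big(1+\limsup_{n\to\infty}nr_n(K)\Big).
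\end{equation}
Consequently, if $\ve_n>0$ and $n\ve_n$ is nondecreasing, then
$s_n(K)=O(\ve_n)$ if and only if $r_n(K)=O(\ve_n)$.
\end{theorem}

Thus $1+\max_{m\le n}ms_m(K)$ and $1+\max_{m\le n}mr_m(K)$ agree up to an
absolute factor, and the rate of approximation, down to $1/n$, is a conformal
invariant. The quasidisks mentioned above show that the summand $1$ is needed.
The first consequence replaces (\ref{old}) by a bound of optimal order, whose
constant depends neither on the number nor on the geometry of the components.

\begin{corollary}\label{cor1}
Every system of continua $K$ satisfies $\limsup_n ns_n(K)\le C$, with $C$ from
Theorem \ref{th1}. If $K$ is connected, then $s_n(K)\le C/n$ for all $n$.
\end{corollary}

The order $1/n$ persists for many infinite systems. We write $d(\cdot,\cdot)$
for the Euclidean distance.

\begin{corollary}\label{cor2}
Let a regular set $K$ be the closure of a union of continua $K^0,K^1,\dots$
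with diameters $d_0\ge d_1\ge\dots>0$. If for some $B>0$ and $q\in\N$,
$$
d(K^j,K^0\cup\dots\cup K^{j-1})\le Bd_j\quad(j\ge1),\qquad
\sup_{z\in\C}\sum_j\Big(\frac{d_j}{d_j+d(z,K^j)}\Big)^q<\infty,
$$
then $s_n(K)=O(1/n)$.
\end{corollary}

It is natural to ask whether the maximum in (\ref{main}) can be dropped, that
is, whether one good rational set already yields a lemniscate of comparable
degree. The answer is no, and the loss can be found exactly. Let $\log^*n$ be
the least $k\ge1$ for which the $k$-th iterate of $\log$ at $n$ is at most $1$.

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that for every regular compact set $K$
and all $n,N\in\N$,
$$
s_N(K)\le r_n(K)+\frac CN\qquad\text{whenever }N\ge Cn\log^*n.
$$
\end{theorem}

\begin{theorem}\label{th3}
(i) For infinitely many $n$ there is an $n$-rational set $K$ such that
$$
s_N(K)\ge\frac{\log^*n}{10n}\qquad\text{whenever }N\le\tfrac15n\log^*n.
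$$
(ii) There is a regular compact set $K$ such that for every $C\in\N$ the
inequality $s_{Cn}(K)\le C(r_n(K)+1/n)$ fails for infinitely many $n$.
\end{theorem}

Unlike \cite{and18,andnaz}, we do not discretize the equilibrium measure. We
glue a polynomial together from analytic functions given between level lines of
$g$. The main tool is a bounded separation of singularities (see \cite{hav} for
this subject), which we derive from the $\db$-lemma in Wolff's proof of the
corona theorem.

Throughout, $c_1,c_2$ are absolute constants, and $a\ole b$ means that
$a/b$ is bounded by an absolute constant. We put
$$
A(a,b):=\{z\in\C:a<g(z)<b\},\qquad \Delta_r:=\{z:|z|\le r\}.
$$
A function is analytic on a closed set if it is analytic in a neighborhood of
it. For a continuum $X$, $g_X$ is the Green function of the unbounded
component of its complement, extended by zero.

\section{Construction of auxiliary polynomials}

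We use a few standard facts \cite{ran}. By the maximum principle, each component
of $U_s$ is simply connected and meets $K$, and for regular $E$,
\begin{equation}\label{comp}
g-s\le g_E\le g\qquad\text{if }K\subset E\subset U_s.
\end{equation}
If such an $E$ is $m$-rational, then $E$, and hence $U_s$, has at most $m$
components. An $m$-rational set is also $km$-rational for $k\in\N$. The capacity
of a continuum $X$ of diameter $\delta$ lies in $[\delta/4,\delta]$, so that
\begin{equation}\label{cont}
\log\frac{d(z,X)}{\delta}\le g_X(z)\le\log\frac{4(d(z,X)+\delta)}{\delta}.
\end{equation}
For a component $V$ of $U_t$ we have $g\le t+g_{\overline V}$. Since
$\log16<3$, it follows that
\begin{equation}\label{disk}
g(z)<t+3\qquad\text{if }d(z,V)\le3\diam V.
\end{equation}

We need the following case of Wolff's lemma \cite[Ch.~VIII, \S1]{gar}.
{\it Let $f$ be smooth with compact support in the unit disk. If
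$(|f|^2+|\partial f|)\log(1/|z|)\,dx\,dy$ is a Carleson measure of norm at most
$B$, where $B\ge1$, then $\db b=f$ has a solution, continuous on the closed
disk, with $|b|\ole B$ on the unit circle.}

\begin{lemma}\label{split}
There is $c_1\ge1$ such that every analytic function $h$ in $A(t,2t)$, $t>0$,
with $|h|\le1$ can be written as $h=\alpha+\beta$, with $\alpha$ analytic in
$U_{2t}$, in each of the following ways.

(i) For a given $T\ge4t$, $\beta$ is analytic in $A(t,2T)$ and
$|\alpha|,|\beta|\le c_1(T/t)^3$.

(ii) If $t\ge3$ and $U_t$ has at most $m$ components, $\beta$ is analytic in
$A(t,\infty)$ and $|\alpha|,|\beta|\le c_1m$.
\end{lemma}

\begin{proof}
(i) We treat each component of $U_{2T}$ separately and transfer everything to
the unit disk by a Riemann map. Let $u:=g/t$ and $\lambda:=2T/t$. Then $u$ is
continuous and subharmonic, harmonic where positive, $0\le u\le\lambda$, and
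$u=\lambda$ on the unit circle.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,4/3]$ and to $0$ on
$[5/3,\infty)$, and a smooth function $\eta$ with support in $(1,2)$ equal to
$1$ on $[4/3,5/3]$. Put
$$
f:=h\,\db(\chi(u)),\qquad v:=\eta(u)^2|h|^2+c_2u^2.
$$
In $\{1<u<2\}$ we have
$\partial f=h'\chi'(u)\db u+h\chi''(u)|\partial u|^2$ and
$$
\Delta v\ge4\eta^2|h'|^2-8|\eta\eta'||h'||\nabla u|
+\big(2c_2-|(\eta^2)''|\big)|\nabla u|^2\ge2\eta^2|h'|^2+|\nabla u|^2
$$
if $c_2$ is large. Hence $v$ is subharmonic in the disk,
$0\le v\ole\lambda^2$, and $|f|^2+|\partial f|\ole\Delta v$. The Riesz
decomposition of $v$ gives
$$
\iint\big(|f|^2+|\partial f|\big)
\log\Big|\frac{1-\bar az}{z-a}\Big|\,dx\,dy\ole\lambda^2,\qquad|a|<1.
$$
The kernel is at least $(1-|a|^2)(1-|z|^2)/(2|1-\bar az|^2)$. Taking $a$ at the
top of a small Carleson box, and $a=0$ for large boxes, we see that Wolff's
lemma applies with $B\ole\lambda^2$. Let $b$ be the resulting solution and
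$b^*\ole\lambda^2$ the maximum of $|b|$ on the circle. The functions
\begin{equation}\label{ab}
\alpha:=(1-\chi(u))h+b,\qquad\beta:=\chi(u)h-b
\end{equation}
are bounded and analytic in $\{u<2\}$ and $\{u>1\}$ respectively.

Let $M:=1+\sup|\alpha|$. Then $|\beta|\le M$ in $\{1<u<2\}$ and
$|\beta|\le b^*$ on the circle. By the maximum principle,
$$
|\beta|\le M\frac{\lambda-u}{\lambda-1}+b^*\qquad\text{in }\{u>1\}.
$$
We use this to estimate $\alpha=h-\beta$ as $u\to2$. The maximum principle for
$\alpha$ gives $M\le2+b^*+M(\lambda-2)/(\lambda-1)$. Thus
$M\le(\lambda-1)(2+b^*)\ole\lambda^3$.

(ii) In each component $V_i$ of $U_t$ take a point $z_i$, and let
$\delta_i:=\diam V_i$. Choose a smooth function $\varphi_i$ with
$0\le\varphi_i\le1$ and $|\nabla\varphi_i|\le2/\delta_i$, equal to $1$ for
$|z-z_i|\le2\delta_i$ and to $0$ for $|z-z_i|\ge3\delta_i$. Let
$\varphi:=1-\prod_i(1-\varphi_i)$. By (\ref{disk}), $\db\varphi$ is supported
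in $A(t,2t)$. Since $|\nabla\varphi|\le\sum_i|\nabla\varphi_i|$, the Cauchy
transform $b$ of $h\,\db\varphi$ satisfies $|b|\ole m$ in $\C$. It remains to
use (\ref{ab}) with $\varphi$ in place of $\chi(u)$.
\end{proof}

\begin{lemma}\label{glue}
Let $J\ge1$, $t_0>0$, $t_j\ge4t_{j-1}$ for $1\le j\le J$, and $t_J\ge3$. Let
$E_j$ be $m_j$-rational sets with $K\subset E_j\subset U_{t_{j-1}}$,
$1\le j\le J$. Put $M_j:=c_1(t_{j+1}/t_j)^3$ for $0\le j<J$, and
$M_J:=c_1m_J$. If
\begin{equation}\label{gap}
16M_{j-1}M_j\le\exp(m_jt_j/4),\qquad1\le j\le J,
\end{equation}
then $s_N(K)\le t_1$ for $N=2(m_1+\dots+m_J)$.
\end{lemma}

\begin{proof}
Cover $\C$ by the open sets
$$
D_0:=U_{2t_0},\qquad D_j:=A(t_{j-1},2t_j)\quad(1\le j\le J),\qquad
D_{J+1}:=A(t_J,\infty).
$$
The only overlaps are $A_j:=D_j\cap D_{j+1}=A(t_j,2t_j)$. Write
$m_jg_{E_j}=\log|\Phi_j|$ and define in $A(t_{j-1},\infty)$
$$
B_j:=\frac{e^{-2m_jt_{j-1}}}{4M_j}\,\Phi_j,\qquad G_j:=B_1\cdots B_j.
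$$
Also let $G_0:=1$. By (\ref{comp}) and (\ref{gap}),
\begin{equation}\label{B}
|B_j|\le\frac1{4M_j}\ \text{ in }A_{j-1},\qquad
|B_j|\ge4M_{j-1}\ \text{ in }A(t_j,\infty).
\end{equation}

We first solve a Cousin problem by successive approximation. Let
$h=(h_0,\dots,h_J)$, where $h_j$ is analytic in $A_j$ and
$\|h\|:=\max_j\sup_{A_j}|h_j/G_j|$ is finite. Lemma \ref{split} gives
$h_j/G_j=\alpha_j+\beta_j$, where $\alpha_j$ and $\beta_j$ are analytic in
$U_{2t_j}$ and $D_{j+1}$ respectively, and are bounded by $M_j\|h\|$. Put
$$
u_j:=G_{j-1}\beta_{j-1}-G_j\alpha_j\qquad\text{in }D_j,\quad0\le j\le J+1.
$$
Here and below, terms containing $G_{-1}$ or $G_{J+1}$ are omitted. In $A_j$,
$$
u_{j+1}-u_j=h_j-\tilde h_j,\qquad
\tilde h_j:=G_{j+1}\alpha_{j+1}+G_{j-1}\beta_{j-1},
$$
and (\ref{B}) shows that $\|\tilde h\|\le\|h\|/2$. We repeat the construction
with $\tilde h$, and so on, and add the results. This gives analytic functions
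$u_j$ in $D_j$ with
\begin{equation}\label{cousin}
u_{j+1}-u_j=h_j\ \text{ in }A_j,\qquad
|u_j|\le2\|h\|\big(M_{j-1}|G_{j-1}|+M_j|G_j|\big).
\end{equation}

Let $k$ be the least integer with $km_1>N/2$. Then $k\ge2$ and $km_1\le N$.
Take $h=(-B_1^k,0,\dots,0)$, so that $\|h\|\le1/(4M_1)$. The formulas
$$
p:=u_0\ \text{ in }D_0,\qquad p:=B_1^k+u_j\ \text{ in }D_j\quad(j\ge1)
$$
define an entire function. Since $u_{J+1}=O(|z|^{N/2})$ at infinity, $p$ is a
polynomial of degree $km_1$, and $p/B_1^k\to1$ at infinity. By (\ref{B}) and
(\ref{cousin}), $\|p\|_K\le M_0/2$, while in $A_1$,
$$
|p-B_1^k|=|u_1|\le\tfrac12(M_0+|B_1|)\le|B_1|\le\tfrac14|B_1|^k.
$$
By the maximum principle, $|p/B_1^k-1|\le1/4$ throughout $A(t_1,\infty)$.
Hence $|p|\ge3M_0>\|p\|_K$ there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Suppose that $\Lambda\ge1$, $n\ge\max(4,l_0)$, and $r_l(K)<\Lambda/l$ for
$l_0\le l\le n$. Let $4^J\le n<4^{J+1}$, and let $a\ge4$ be a large absolute
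constant. Put
$$
t_j:=a\Lambda4^{j-J},\qquad l_j:=\max(4^{J-j},l_0).
$$
For $1\le j\le J$ there is an $m_j$-rational set $E_j$ with $m_j\le l_j$ and
$K\subset E_j\subset U_{\Lambda/l_j}\subset U_{t_{j-1}}$. Passing to a multiple,
we may assume that $m_j>l_j/2$. Then $m_jt_j\ge a/2$, $m_Jt_J\ge am_J$, and
$M_j=64c_1$ for $j<J$. So (\ref{gap}) holds if $a$ is large enough. Moreover,
$$
2(m_1+\dots+m_J)\le\tfrac23n+2J(l_0-1),
$$
which is at most $n$ if $l_0=1$ or if $n$ is large. In both cases
Lemma \ref{glue} gives
$$
s_n(K)\le t_1\le16a\Lambda/n.
$$
The choice $\Lambda=1+\limsup_l lr_l(K)$, with a suitable $l_0$, proves
(\ref{limsup}). The choice $\Lambda=1+\max_{m\le n}mr_m(K)$, $l_0=1$, proves
(\ref{main}) for $n\ge4$. If $n\le3$, then $U_\Lambda$ is connected because
$r_1(K)<\Lambda$. By (\ref{disk}), the polynomial $z-z_1$ with $z_1\in K$ gives
$s_n(K)\le\Lambda+3\le12\Lambda/n$.
\end{proof}

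\begin{proof}[\bf Proof of Theorem \ref{th2}]
If $K\subset E\subset U_s$, then $s_N(K)\le s+s_N(E)$ by (\ref{comp}). It
therefore suffices to prove that $s_N(K)\ole1/N$ when $K$ is $m$-rational and
$N\ge Cm\log^*m$.

Define $i\ge1$ by $4^im\le N<4^{i+1}m$. For a large absolute constant $a$, put
\begin{align*}
\tau_j&:=a4^{j-i},&m_j&:=4^{i-j}m&&(0\le j\le i),\\
\tau_j&:=\exp(\tau_{j-1}/50),&m_j&:=m&&(j>i).
\end{align*}
Let $J\ge i$ be the first index with $\tau_J\ge am$. As
$\tau_{j+2}\ge e^{\tau_j}$ for $j\ge i$, we have $J-i\ole\log^*m$.

We apply Lemma \ref{glue} with $t_j:=\tau_j/m$ and $E_j:=K$. The numbers
$m_jt_j=\max(a,\tau_j)$ do not decrease. Furthermore, $M_j=64c_1$ for $j<i$,
$M_j\le c_1\exp(3\tau_j/50)$ for $i\le j<J$, and $M_J\le c_1\tau_J$. Thus
$M_j\le\exp(m_jt_j/10)$ for all $j$, and (\ref{gap}) follows. Finally,
$$
2(m_1+\dots+m_J)\le\tfrac23N+2m(J-i)\le N
$$
if $C$ is large. Hence $s_N(K)\le t_1\le16a/N$.
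\end{proof}

\section{Rational sets around systems of continua}

The next lemma reduces the estimation of $r_n(K)$ to a problem about periods.

\begin{lemma}\label{per}
Let $h$ be harmonic in $A(s,\infty)$ with $|h|\le s$. If
$m(g+h)=\log|\Phi|$ for a single-valued analytic function $\Phi$, then
$r_m(K)\le4s$.
\end{lemma}

\begin{proof}
Take a regular value $a\in(2s,3s)$ of $g+h$, and let $E$ be the complement in
$\C$ of $\{z\in A(s,\infty):g+h>a\}$. Then
$U_{a-s}\subset E\subset U_{4s}$, and $E$ is bounded by finitely many disjoint
smooth curves. By the maximum principle its complement is connected and has the
Green function $g+h-a$. So $E$ is $m$-rational.
\end{proof}

Conversely, an $m$-rational set $E$ between $K$ and $U_s$ yields such a
function, namely $h=g_E-g$. Note that a closed curve in $A(s,\infty)$ has
constant winding number on each component of $U_s$. Hence the logarithmic
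potential of a signed measure on $K$ has the form $\log|\Phi|$ in $A(s,\infty)$
if each component of $U_s$ has integer mass.

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
For connected $K$ we have $r_m(K)=0$, and (\ref{main}) applies. In general, let
$K^1,\dots,K^\nu$ be the components. Choose $x_j=x_j(m)\in[-1/2,1/2)$ so that
$m\mu_K(K^j)+x_j$ is an integer. The measure
$m\mu_K+\sum_{j\ge2}x_j(\mu_{K^j}-\mu_{K^1})$ has total mass $m$, and therefore
has integer mass on every component. The functions $g_{K^j}-g_{K^1}$ are
bounded. Lemma \ref{per} with $h=m^{-1}\sum_{j\ge2}x_j(g_{K^j}-g_{K^1})$ gives
$$
mr_m(K)\le C_K\max_j|x_j(m)|,
$$
where $C_K$ depends only on $K$. A rotation of a torus is almost periodic, so
for each $\ve>0$ the set of $m$ with $\max_j|x_j(m)|<\ve$ has bounded gaps.
Since $r_n(K)$ is nonincreasing, $nr_n(K)\to0$. Now use (\ref{limsup}).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
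For $j\ge1$, one of $K^0,\dots,K^{j-1}$ contains a continuum $Y^j$ with
$d_j/2\le\diam Y^j\le d_j$ and $d(Y^j,K^j)\le Bd_j$. Let $\Phi_j$ be the
exterior Riemann map of $K^j$, so that $\log|\Phi_j|=g_{K^j}$. By (\ref{cont}),
$g_{K^j}-g_{Y^j}$ is bounded in terms of $B$ and is harmonic where
$|\Phi_j|>4(B+2)$. There it has an expansion
$\Re\sum_{l\ge0}a_l\Phi_j^{-l}$. Put
$$
h_j:=g_{K^j}-g_{Y^j}-\Re\sum_{l<q}a_l\Phi_j^{-l}.
$$
Cauchy's estimates give $|h_j|\le C_{B,q}|\Phi_j|^{-q}$ in $\Omega$. Since
$|\Phi_j(z)|\ge\max(1,d(z,K^j)/d_j)$, we get $\sum_j|h_j|\le C_K$ in $\Omega$.

Let $s:=C_K/m$. Each of the components $V_0,\dots,V_\nu$ of $U_s$ contains some
$K^j$. Let $j(i)$ be the least such index for $V_i$, and number the components
so that $0=j(0)<j(1)<\dots<j(\nu)$. Then $Y^{j(i)}$ lies in one of
$V_0,\dots,V_{i-1}$. Hence we can choose $x_\nu,\dots,x_1\in[0,1)$, in this
order, so that
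$$
m\mu_K+\sum_{i=1}^\nu x_i\big(\mu_{K^{j(i)}}-\mu_{Y^{j(i)}}\big)
$$
has integer mass on $V_\nu,\dots,V_1$, and thus also on $V_0$. Lemma \ref{per}
with $h=m^{-1}\sum_ix_ih_{j(i)}$ gives $r_m(K)\le4C_K/m$, and (\ref{main})
completes the proof.
\end{proof}

\section{Construction of extremal rational sets}

The sets in Theorem \ref{th3}(i) are bounded by level lines of a rational
function $F$ with a nested structure. Each layer of this structure forces one
more term of an expansion of $p$ in powers of $F$. In the innermost layer $F$
has a pole while $p$ has none, which makes $p$ almost constant there.

We begin with a tree of disks. For a large integer $L$, put
$$
\theta:=10^{1-L^2}/L,\qquad\zeta_l:=10e^{2\pi il/L},\qquad
S_l(w):=\zeta_l+\theta w\quad(1\le l\le L).
$$
For a word $v=(l_1,\dots,l_i)$ of length $|v|=i$, $0\le i\le L$, let
$S_v:=S_{l_1}\circ\dots\circ S_{l_i}$. There are fewer than $2L^L$ words. The
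disks $S_l(\Delta_{40})$ are disjoint and lie in $\{9<|w|<11\}$. Hence the disks
$S_v(\Delta_5)$ are disjoint and lie in $\Delta_{11}$. Let
$$
W_L:=\C\setminus\bigcup_vS_v(\{|w|<2\}).
$$

\begin{lemma}\label{tree}
If $\phi$ is analytic on $W_L\cap\Delta_{20}$ and $|\phi|\le1$ there, then for
some word $v$ and some $\gamma\in\Delta_1$,
$$
|\phi(S_v(w))-\gamma|\ole L^{-1/4},\qquad|w|=5.
$$
\end{lemma}

\begin{proof}
Let $\gamma_v$ be the mean of $\phi\circ S_v$ over $|w|=20$. Start from the
empty word and always append a letter $l$ that maximizes $|\gamma_{vl}|$. Since
$|\gamma_v|\le1$, we meet a word $v$ with $|v|<L$ and
$\max_l|\gamma_{vl}|\le|\gamma_v|+1/L$.

Apply Cauchy's formula in the annulus $2<|w|<20$ with the disks
$S_l(\Delta_{20})$ removed. It gives $\phi\circ S_v=\psi+\sum_l\psi_l$. Here
$\psi=\sum a_iw^i$ is analytic in the whole annulus, with $a_0=\gamma_v$,
$|a_i|\le20^{-i}$ for $i\ge0$, and $|a_i|\le2^{-i}$ for $i<0$. The function
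$\psi_l$ is analytic outside $S_l(\Delta_{20})$, with
$|\psi_l(w)|\le20\theta/(|w-\zeta_l|-20\theta)$.

Taking means over the boundary of $S_l(\Delta_{40})$, we find
$\gamma_{vl}=\psi(\zeta_l)+O(L^2\theta)$. On $|w|=10$ we have $|\psi'|\ole1$,
and therefore $|\psi|\le|a_0|+O(1/L)$. By Parseval's identity,
$|a_i|\ole L^{-1/2}10^{-i}$ for $i\ne0$. For $i<0$, the geometric mean of the
two bounds gives $|a_i|\ole L^{-1/4}20^{-i/2}$. Since $\sqrt{20}<5$, the lemma
follows with $\gamma=\gamma_v$.
\end{proof}

\begin{lemma}\label{Psi}
For large $L$ there is a polynomial $\Psi(z)=\prod_v(z-S_v(0))^{m_v}$ of degree
$L^{2L}$, with all $m_v\ge1$, such that for every $v$,
\begin{equation}\label{psi}
\big|\log|\Psi(S_v(w))|-m_v\log|w|\big|\le m_v/50,\qquad0<|w|\le5.
\end{equation}
In particular, $|\Psi|\le2/3$ on each $S_v(\Delta_{1/2})$ and $|\Psi|\ge3/2$ on
$W_L$.
\end{lemma}

\begin{proof}
Define monic polynomials $\Psi_i$ of degree $L^{2i}$ by $\Psi_0(z):=z$ and
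$$
\Psi_{i+1}(z):=z^{(L^2-L)L^{2i}}
\prod_{l=1}^L\Big(\theta^{L^{2i}}\Psi_i(S_l^{-1}(z))\Big),
$$
and let $\Psi:=\Psi_L$. Let $w\in\Delta_{20}$ and $z=S_l(w)$. The quotient
$\Psi_{i+1}(z)/(\theta^{L^{2i}}\Psi_i(w))$ is a product of at most $L^{2L}$
factors $z-a$, where $a=0$ or $a\in S_{l'}(\Delta_{11})$ with $l'\ne l$.
Replace each factor by $\zeta_l$ or $\zeta_l-\zeta_{l'}$ respectively. This
changes the logarithm of its modulus by $O(L\theta)$, and the modulus of the
product becomes
$$
\big(10^{L^2-L}\cdot L\,10^{L-1}\big)^{L^{2i}}=\theta^{-L^{2i}}.
$$
Iterating, we obtain for $|v|=L-i$ and $w\in\Delta_{20}$
$$
\log|\Psi(S_v(w))/\Psi_i(w)|=O(L^{2L+2}\theta)=o(1)\qquad(L\to\infty).
$$
For $i=0$ this is (\ref{psi}). For $i\ge1$ and $|w|\le5$, the quotient
$\Psi_i(w)/w^{m_v}$ is a product of $m_v/(L-1)$ factors with moduli in
$[4,16]$, and (\ref{psi}) follows again. The bound on $W_L$ comes from the
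minimum principle.
\end{proof}

Fix a large $k\in\N$; from now on $o(1)$ refers to $k\to\infty$. For
$0\le j\le k+1$ we construct a finite union $Z_j\subset\Delta_{11}$ of disjoint
closed disks and a rational function $F_j$, whose finite poles are interior to
$Z_j$, such that
\begin{equation}\label{ind}
|F_j|\le3-2^{-j}\ \text{ on }\partial Z_j,\qquad
(|z|/4)^{n_j}\le|F_j(z)|\le(4|z|)^{n_j}\ \text{ for }|z|\ge20.
\end{equation}
We start with $F_0(z):=z+1/z$, $Z_0:=\Delta_1$, $n_0:=1$, and use the parameters
$$
R_0:=3^k,\quad L_0:=R_0^{16k};\qquad
R_j:=\lceil\exp(e^{6n_j})\rceil,\quad L_j:=R_j^{4n_j}\quad(j\ge1);\qquad
n_{j+1}:=L_j^{2L_j+2}.
$$
The fourth iterated logarithm of $n_{j+1}$ is at most $\max(n_j,k)$. Hence
\begin{equation}\label{tower}
\log^*n_{k+1}\le4(k+1)+\log^*k\le5k.
\end{equation}

Suppose that $F_j$ and $Z_j$ are given. Write $n,R,L$ for $n_j,R_j,L_j$, and
take the tree and the polynomial $\Psi$ that correspond to $L$. Define
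$H(S_v(w)):=F_j(Rw)$ for $|w|\le5$ and all $v$. By (\ref{ind}),
$1\le|H|\le L$ for $1/4\le|w|\le5$. Let $D:=\bigcup_vS_v(\Delta_4)$, with
indicator function $1_D$. In the manner of Hermite's interpolation formula, put
$$
I(z):=\frac1{2\pi i}\int_{\partial D}
\frac{H(\xi)}{\Psi(\xi)^{L^2}}\,\frac{d\xi}{\xi-z},\qquad
F_{j+1}:=1_DH+\Psi^{L^2}(1-I),
$$
and let $Z_{j+1}:=\bigcup_vS_v(Z_j/R)$. The jumps across $\partial D$ cancel,
so $F_{j+1}$ is a rational function with the same finite poles as $H$. Moving
each circle of $\partial D$ away from $z$, to $|w|=3$ or $|w|=5$, we get
$|I|\ole L^{L+1}(2/3)^{L^2}=o(1)$. Consequently,
\begin{equation}\label{out}
F_{j+1}=(1+o(1))\Psi^{L^2}\quad\text{and}\quad|F_{j+1}|\ge6\qquad\text{on }W_L,
\end{equation}
\begin{equation}\label{in}
|F_{j+1}(S_v(w))-F_j(Rw)|\le2(2/3)^{L^2}\le2^{-j-1},\qquad|w|\le1/2.
\end{equation}
The difference in (\ref{in}) is analytic on $\Delta_5$. Since the zeros of
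$\Psi$ lie in $\Delta_{11}$, these estimates give (\ref{ind}) for $j+1$.

\begin{lemma}\label{wall}
For each $v$ there is a smoothly bounded open set $Y$, with closure in the
annulus $1/2<|w|<2$, such that $|F_{j+1}(S_v(w))|\ge6$ in the rest of the
annulus and the length of $\partial Y$ is $\ole(8/R)^n$.
\end{lemma}

\begin{proof}
In the coordinate $w$ write $F_{j+1}=H(1+\omega)$, where
$\omega=\Psi^{L^2}(1-I)/H$. Then $|\omega|<1/4$ for $|w|=1/2$ and
$|\omega|>4$ for $|w|=2$. Let $M:=L^2m_v$. We apply the gradient estimate to the
harmonic function in (\ref{psi}) and to $\log|(1-I)/H|$, which is $O(\log L)$
for $1/4\le|w|\le3$. This gives
$$
|w\omega'/\omega-M|\le M/2,\qquad1/2\le|w|\le2.
$$
By the argument principle, $\omega$ takes each value of modulus between $1/2$
and $2$ at most $2M$ times in the annulus. At these points
$|\omega'|\ge M/8$. Let $\eta:=6(8/R)^n$ and $Y:=\{|1+\omega|<\eta\}$. The
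length of $\partial Y$ is at most $2M\cdot2\pi\eta\cdot8/M=32\pi\eta$. It
remains to note that $|H|\ge(R/8)^n$ in the annulus.
\end{proof}

Let $\mathcal F_j$ be the class of functions $F$ such that $F-F_j$ is analytic
and bounded by $2^{-j}$ on $\Delta_{20}$. For $F\in\mathcal F_j$, the set
$$
X_j(F):=\{z\in\Delta_{20}\setminus Z_j:|F(z)|\ge4\}
$$
is compact by (\ref{ind}). If $F\in\mathcal F_{j+1}$ and
$S(z)=S_v(z/R_j)$, then (\ref{out}) and (\ref{in}) give
\begin{equation}\label{nest}
F\circ S\in\mathcal F_j,\qquad S(X_j(F\circ S))\subset X_{j+1}(F),\qquad
W_{L_j}\cap\Delta_{20}\subset X_{j+1}(F).
\end{equation}

\begin{lemma}\label{step}
Let $1\le j\le k$ and $F\in\mathcal F_{j+1}$. If $\phi$ is analytic on
$X:=X_{j+1}(F)$ and $|\phi|\le1$ there, then for some $S(z)=S_v(z/R_j)$ and
some $\gamma\in\C$,
$$
|(\phi-\gamma)F|\le9\qquad\text{on }S(X_j(F\circ S)).
$$
\end{lemma}

\begin{proof}
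Take $v$ and $\gamma$ from Lemma \ref{tree} and work in the coordinate $w$.
Thus $|\phi-\gamma|\ole R^{-n}$ for $|w|=5$. By (\ref{ind}), (\ref{out}),
(\ref{in}) and Lemma \ref{wall}, $X$ contains the annulus $20/R\le|w|\le5$ with
$Y$ removed. Let
$$
\psi(w):=\frac1{2\pi i}\int_{\partial Y}\frac{\phi(\xi)\,d\xi}{\xi-w},
\qquad w\notin\overline Y.
$$
Then $\phi+\psi$ extends analytically to the whole annulus, and
$|\psi|\ole(8/R)^n$ for $|w|\le1/4$ and for $|w|=5$. The estimate
$$
|w^n(\phi+\psi-\gamma)|\ole(40/R)^n
$$
holds on both boundary circles of the annulus, and hence inside. On $|w|=1/4$
it gives $|\phi-\gamma|\ole(160/R)^n$. On the same circle,
$R^{1/2}\le|F|\le2R^n$ by (\ref{ind}) and (\ref{in}).

At the remaining boundary points of $X\cap\{|w|\le1/4\}$ we have $|F|=4$, so
that $|(\phi-\gamma)F|\le8$. As $\log|F|$ is harmonic and positive on this set,
the maximum principle gives
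$$
|(\phi-\gamma)F|\le8+O(160^n)\frac{\log|F|}{\log R}
\qquad\text{on }X\cap\{|w|\le1/4\}.
$$
On $X\cap\{|w|\le20/R\}$ we have $|F|\le80^n+1$, by (\ref{in}) and the maximum
principle for $F_j$ in $\Delta_{20}\setminus Z_j$. There the last term is
$O(n160^ne^{-6n})=o(1)$, because $n\ge n_1$.
\end{proof}

Now let $F:=F_{k+1}$, $n:=n_{k+1}$, and
$$
E_k:=Z_{k+1}\cup\{z:|F(z)|\le4\}\subset\Delta_{11}.
$$
This compact set is bounded by a part of the algebraic curve $|F|=4$. By the
maximum and minimum principles, it has connected complement and no isolated
points. Its Green function is $n^{-1}\log|F/4|$. Thus $E_k$ is $n$-rational.

\begin{lemma}\label{flat}
Let $f$ be analytic on $\Delta_{20}$, with $|f|\le1$ on $E_k$ and
$|f|\le|F|^k$ on $\Delta_{20}\setminus E_k$. Then $|f(z_0)|\le2$ at some point
$z_0\in\Delta_{20}$ with $g_{E_k}(z_0)\ge k/n$.
\end{lemma}

\begin{proof}
Start with $f/F^k$ and apply Lemma \ref{step} for $j=k,\dots,1$, each time
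replacing $\phi$ by $(\phi-\gamma)F/9$. We obtain an affine map $S$ with
$F\circ S\in\mathcal F_1$ and numbers $b_1,\dots,b_k$ such that the function
$$
\phi:=f-\sum_{l=1}^kb_lF^l
$$
is bounded by $9^k$ on $S(X_1(F\circ S))$. Let $R:=R_0$. By Lemma \ref{tree},
there are $v$ and $\gamma$ such that in the coordinate $\zeta$ given by
$z=S(S_v(\zeta/R))$,
$$
|\phi-\gamma|\ole9^kR^{-4k},\qquad|\zeta|=5R.
$$
The function $F-\zeta-1/\zeta$ is analytic for $|\zeta|\le5R$ and, by
(\ref{in}), is bounded by $1$ for $|\zeta|\le R/2$. Hence
$\zeta^k(\phi-\gamma)$ is analytic for $|\zeta|\le5R$, and
$$
|\phi-\gamma|\ole\delta:=(180R^{-3})^k,\qquad1/4\le|\zeta|\le5R.
$$
For $|\zeta|\le1/4$ we have $|F|>2$, and $F$ has a single simple pole. So
$(f-\gamma)F^{-l-1}F'$ is analytic there for $l\ge1$, and
$$
b_l=\frac1{2\pi i}\int_{|\zeta|=1/4}(\phi-\gamma)F^{-l-1}F'\,d\zeta=O(\delta).
$$
On $|\zeta|=R/2$ we have $|F|\le R$, and therefore
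$|f-\gamma|\ole k\delta R^k=o(1)$. The same bound then holds at $\zeta=0$. This
point is a pole of $F$, so it belongs to $E_k$, and $|\gamma|\le1+o(1)$.

Let $z_0$ correspond to $\zeta=R/2$. Then $|f(z_0)|\le2$ and
$|F(z_0)|\ge R/2-2\ge4e^k$. By (\ref{nest}), $z_0\in X_{k+1}(F)$, so
$g_{E_k}(z_0)\ge k/n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
Let $P$ be a polynomial of degree $d$ which has an analytic inverse branch
$\sigma$ on $\Delta_{20}$. The set $K:=P^{-1}(E_k)$ is $dn$-rational, and
$g=d^{-1}g_{E_k}\circ P$. We claim that
\begin{equation}\label{low}
s_{kdn}(K)\ge s:=\frac k{2dn}.
\end{equation}
Otherwise (\ref{hil}) holds for some $p$ with $\|p\|_K=1$ and $\deg p\le kdn$.
Passing to a power, we may assume that $\deg p>kdn/2$. By (\ref{comp}), applied
to the lemniscate $\{|p|\le1\}$,
$$
(g-s)\deg p\le\log^+|p|\le kdn\,g.
$$
The upper bound shows that Lemma \ref{flat} applies to $f=p\circ\sigma$. At
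$\sigma(z_0)$ the lower bound then gives $k^2/4\le\log2$, a contradiction.

Part (i) follows from (\ref{tower}) and (\ref{low}) with $P(z)=z$.

For (ii) we use Klimek's theorem \cite{kli} that the regular compact sets form a
complete metric space under
$$
\rho(K,K'):=\sup_\C|g_K-g_{K'}|=\max\big(\|g_K\|_{K'},\|g_{K'}\|_K\big).
$$
If $\rho(K,K')\le\delta$ and $K\subset E\subset U_s$, then $\{g_E\le\delta\}$
lies between $K'$ and $\{g_{K'}\le s+2\delta\}$. It is $m$-rational, or a
lemniscate of degree $m$, whenever $E$ is. Thus $r_m$ and $s_m$ are continuous,
and for $C\in\N$ the set
$$
\mathcal U_C:=\{K:\ s_{Cm}(K)>C(r_m(K)+1/m)\text{ for some }m\ge C\}
$$
is open. By (\ref{low}), it contains all the sets $P^{-1}(E_k)$ considered above
with $k>2C$.

To see that $\mathcal U_C$ is dense, take a regular $K$ and $\ve>0$. By
Hilbert's theorem, some lemniscate $\{|p|\le1\}$ is within $\ve$ of $K$. Choose
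$a$ with $|p(a)|=e^\ve$ and put $P(z):=(z-a)p(z)^l$. As $l\to\infty$, we have
$P(a+\xi p(a)^{-l})\to\xi$ locally uniformly in $\xi$. So for large $l$, $P$ has
an inverse branch on $\Delta_{20}$. Moreover, $|p|\le e^{2\ve}$ on
$\{|P|\le1\}$, while $|P|$ is bounded on $\{|p|\le1\}$ independently of $l$.
Hence these two lemniscates are within $2\ve$ of each other for large $l$.
Finally, $\rho(E_k,\Delta_1)\le\log80$ by (\ref{ind}), so $P^{-1}(E_k)$ is
within $(\log80)/\deg P$ of $\{|P|\le1\}$.

By Baire's theorem, $\bigcap_C\mathcal U_C$ is nonempty, and each of its
elements satisfies (ii).
\end{proof}

\end{document}
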